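\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vep}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\SBM}{\mathrm{SBM}}

\title{The domain of attraction of super-Brownian motion\\ for spatial Lambda-Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spatial Lambda-Fleming-Viot processes in which a rare type can be rescaled to converge to super-Brownian motion. Cox and Perkins obtained this limit for a fixed radius and impact, and asked about bounded random radii. Here radii, impacts and normalization are arbitrary, and the conditions are necessary and sufficient. In two dimensions they involve a Riccati equation, finite variance is not enough, and the branching rate is explicit. The results follow from a convergence criterion for arbitrary sequences of models and general critical branching mechanisms.
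\end{abstract}

\section{Introduction}

The aim of this paper is to find exactly when a rare type in a spatial Lambda-Fleming-Viot (SLFV) process has super-Brownian motion (SBM) as its scaling limit. The SLFV process was proposed in \cite{E08}, and constructed in \cite{BEV,VW}, as a model for gene frequencies in a continuous habitat. Chetwynd-Diggle and Etheridge \cite{CDE} obtained SBM, with binary or stable branching, from particular sequences of models in which the impacts are scaled down. Cox and Perkins \cite{CP} then treated a single model with fixed radius and impact in $d\ge2$, and asked whether their theorem extends to bounded random radii. Both papers build on the voter model limit theorems of Cox, Durrett and Perkins \cite{CDP}; for non-spatial counterparts see \cite{BLG}. We answer the question of \cite{CP} affirmatively, and go on to identify the whole domain of attraction.

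We first describe the model. Let $B_r(x)$ be the closed ball in $\R^d$ with centre $x$ and radius $r$, let $B_r=B_r(0)$, and let $|B_r|$ be its volume. An event of type $(r,u)\in\cT=(0,\infty)\times(0,1]$ has radius $r$, impact $u$ and \emph{size}
\[
v=u|B_r|.
\]
An \emph{event measure} is a nonzero Borel measure $\mu$ on $\cT$ satisfying the usual existence condition from \cite{BEV}, namely that
\begin{equation}\label{e:nu}
\nu(dr,du)=v\,\mu(dr,du)\quad\text{has finite total mass }|\nu|.
\end{equation}
The density of type $1$ at time $t$ is an element $w_t$ of $\cW=\{w\in L^1(\R^d):0\le w\le1\}$. It is driven by a Poisson process $\Pi$ with intensity $dt\,dx\,\mu(dr,du)$. At $(t,x,r,u)\in\Pi$, put $B=B_r(x)$ and $w=w_{t-}$, and let $\bar w$ be the average of $w$ over $B$. Then
\begin{equation}\label{e:dyn}
w_t=\begin{cases}w^+:=w+u1_B(1-w)&\text{with probability }\bar w,\\
w^-:=w-u1_Bw&\text{with probability }1-\bar w.\end{cases}
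\end{equation}

In the dual process, each ancestral lineage lying in $B$ is marked independently with probability $u$, and the marked lineages move to a common uniform point of $B$. Let $\bar U$ be the sum of two independent uniform points of $B_1$. A single lineage is the random walk $\eta$ which jumps by $r\bar U$ at rate $\nu(dr,du)$. For two lineages let $\tau$ be the coalescence time, that is, the first time both are marked in the same event. We write $P_y$ for their law when the initial difference is $y$, which may be random.

Next we recall the limit. Let $\MF$ be the space of finite measures on $\R^d$ with the weak topology, write $X(\phi)=\int\phi\,dX$, and put $\psi_0(\theta)=e^{-\theta}-1+\theta$. Fix $\sigma^2>0$ and a critical branching mechanism
\[
\psi(\theta)=\frac b2\theta^2+\int_0^\infty\psi_0(\theta z)\,\kappa(dz),\qquad b\ge0,\quad\int_0^\infty(z\wedge z^2)\,\kappa(dz)<\infty.
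\]
Let $\cC=\{\phi\in C^3_b(\R^d):\inf\phi>0\}$. For $\phi\in\cC$ the functions
\[
f_\phi(X)=e^{-X(\phi)},\qquad\cG_\infty f_\phi(X)=e^{-X(\phi)}X\Big(\psi(\phi)-\frac{\sigma^2}2\Delta\phi\Big)
\]
are bounded and continuous on $\MF$. Then $\SBM(X_0,\sigma^2,\psi)$ is the unique in law c\`adl\`ag $\MF$-valued process starting at $X_0$ such that
\begin{equation}\label{e:MP}
f_\phi(X_t)-\int_0^t\cG_\infty f_\phi(X_s)\,ds\quad\text{is a martingale for every }\phi\in\cC.
\end{equation}
See \cite{ER} or \cite[Chapter~7]{Li}; the test functions used there are reached by uniform approximation of $\phi$ and $\Delta\phi$. If $\kappa=0$ this is the usual continuous SBM with branching rate $b$. For processes, $\Rightarrow$ denotes weak convergence in $D([0,\infty),\MF)$.

For $N\in[3,\infty)$ let $w^{(N)}$ be SLFV processes with a common event measure $\mu$ and nonrandom initial states. A \emph{normalization} is a pair $(L_N,m_N)$ of positive Borel functions of $N$, and it defines
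\begin{equation}\label{e:XN}
X^N_t(\phi)=\frac1{m_N}\int w^{(N)}_{Nt}(y)\,\phi(y/L_N)\,dy.
\end{equation}
We say $\mu$ is \emph{attracted to} $\SBM(\sigma^2,\psi)$ under this normalization if, for some choice of initial states, $X^N_0\to X_0\ne0$ and $X^N\Rightarrow\SBM(X_0,\sigma^2,\psi)$. When $\psi\not\equiv0$, Theorem~\ref{t:array} shows that convergence then holds for every convergent family of initial states. The normalization of \cite{CP} is
\begin{equation}\label{e:CPnorm}
L_N=\sqrt N,\qquad m_N=\begin{cases}N&\text{if }d\ge3,\\N/\log N&\text{if }d=2.\end{cases}
\end{equation}

\setcounter{theorem}{-1}
\begin{theorem}[Cox and Perkins \cite{CP}]\label{t:CP}
Let $d\ge2$ and $\mu=\delta_{(r,u)}$, and use \eqref{e:CPnorm}. If the $X^N_0$ have compact support and converge to $X_0$, then $X^N\Rightarrow\SBM(X_0,\sigma^2,b\theta^2/2)$ with $\sigma^2=2vr^2/(d+2)$ and $b=v^2\gamma_e$. Here $\gamma_e=P_{r\bar U}(\tau=\infty)$ if $d\ge3$, and $\gamma_e=\lim_{t\to\infty}(\log t)P_{r\bar U}(\tau>t)$ if $d=2$.
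\end{theorem}

Our conditions are stated in terms of the truncated second moments of the displacement and of the size,
\[
S(x)=\frac2{d+2}\int_{\{r^2\le x\}}r^2\,d\nu,\qquad V(x)=\int_{\{v\le x\}}v^2\,d\mu.
\]
If $d\ge3$ put $V^*=V$. If $d=2$, repeated meetings of lineages reduce the effective variance. In that case fix $x_0$ with $S(x_0)V(x_0)>0$ and let $V^*$ be the solution of the Riccati equation
\begin{equation}\label{e:Ric}
V^*(x)=V(x)-\int_{x_0}^x\frac{V^*(y)^2}{4\pi S(y)}\,\frac{dy}y,\qquad x\ge x_0.
\end{equation}
It is unique and positive (see \eqref{e:recip}). Say that $\mu$ is \emph{of escape type} if $V(\infty)<\infty$ and $\lim_{x\to\infty}V^*(x)>0$. Set
\[
\ell^*\equiv b_e:=\int v^2P_{r\bar U}(\tau=\infty)\,d\mu\quad\text{if $\mu$ is of escape type},\qquad\ell^*=V^*\quad\text{otherwise}.
\]
Our main result is the following. Regular variation is at infinity unless otherwise stated.

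\begin{theorem}\label{t:main}
Let $d\ge1$, $\sigma^2>0$ and $\psi\not\equiv0$. An event measure $\mu$ is attracted to $\SBM(\sigma^2,\psi)$ under some normalization if and only if $S$ is slowly varying and one of the following holds:
\begin{enumerate}
\item[(a)] $\psi(\theta)=b\theta^2/2$, $d\ge2$, and $V^*$ is slowly varying;
\item[(b)] $\psi(\theta)$ is a multiple of $\theta^{1+\beta}$ for some $\beta\in(0,1)$, and $\nu(v>x)$ is regularly varying with index $-\beta$.
\end{enumerate}
The normalizations which work are exactly those for which $L_N,m_N\to\infty$, $NS(L_N^2)/L_N^2\to\sigma^2$, and
\[
\frac{N\ell^*(m_N)}{m_N}\to b\quad\text{in case (a)},\qquad N\nu(v>m_N)\to\int_1^\infty z\,\kappa(dz)\quad\text{in case (b)}.
\]
In case (a), $b_e>0$ if $\mu$ is of escape type.
\end{theorem}

Specializing to \eqref{e:CPnorm} gives the exact range of validity of Theorem~\ref{t:CP}.

\begin{theorem}\label{t:sharp}
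Let $d\ge2$. Under the normalization \eqref{e:CPnorm}, $\mu$ is attracted to some $\SBM(\sigma^2,\psi)$ with $\sigma^2>0$ and $\psi\not\equiv0$ if and only if $\int ur^{d+2}d\mu<\infty$ and
\[
\int u^2r^{2d}\,d\mu<\infty\quad\text{if }d\ge3,\qquad
c:=\lim_{x\to\infty}(\log x)\int_{\{v>x\}}v^2\,d\mu\ \text{ exists in $[0,\infty)$ if }d=2.
\]
Then $\sigma^2=S(\infty)$ and $\psi(\theta)=b\theta^2/2$, where $b=b_e$ if $d\ge3$, and
\begin{equation}\label{e:b2}
b=2\pi\sigma^2\Big(1+\sqrt{1+\frac c{\pi\sigma^2}}\,\Big)\qquad\text{if }d=2.
\end{equation}
\end{theorem}

In particular, every event measure with bounded radii qualifies. In the plane it has $b=4\pi\sigma^2$, the value found for the voter model in \cite{CDP}. For a fixed radius and impact this says that $\gamma_e=2/u$.

Unbounded radii produce effects which the voter model does not have. Let $d=2$, $u=1$ and $\mu(dr)=r^{-5}(\log r)^{-p}1_{\{r>2\}}dr$ with $p>1$, so that lineages have finite variance. If $p>2$ then $b=4\pi\sigma^2$. If $p=2$ then $c=2\pi^2$ and $b$ is strictly larger. If $p<2$ the normalization \eqref{e:CPnorm} fails. For $\mu=\sum_jj^{-2}r_j^{-4}\delta_{(r_j,1)}$ with $r_j=\exp(2^j)$, the variance is again finite but no normalization works, because at $\pi r_j^2$ the function $V^*$ jumps from $O(2^{-j})$ to at least $j^{-2}$.

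Case (b) occurs exactly when $\beta\ge2/d$. Indeed, $\nu(v>x)\le\nu(|B_r|>x)\le x^{-2/d+o(1)}$ when $S$ is slowly varying. Conversely, a fixed impact with $\mu(dr)=r^{-1-d-\beta d}1_{\{r>1\}}dr$ gives an example for each $\beta\in[2/d,1)$. Thus for $d\ge3$ stable branching already arises from a single SLFV process.

Both theorems come from a criterion in which the model may change arbitrarily with $N$. This also covers the setting of \cite{CDE}. When $\int v^2d\mu<\infty$, define
\begin{equation}\label{e:Gamma}
\Gamma(\mu,\lambda)=\int v^2\,P_{r\bar U}(\tau>\be_\lambda)\,d\mu,
\end{equation}
where the dual is driven by $\mu$, and $\be_\lambda$ is an independent exponential time of rate $\lambda$. Lemma~\ref{l:var} gives a variational formula for $\Gamma$.

\begin{theorem}\label{t:array}
Let $d\ge1$, $\sigma^2>0$ and $\psi\not\equiv0$. Let $w^N$ be an SLFV process with event measure $\mu_N$, let $K_N>0$, and put $\nu_N=v\mu_N$ and $X^N_t(dx)=K_Nw^N_t(x)dx$. Assume $X_0^N\to X_0\ne0$. Then $X^N\Rightarrow\SBM(X_0,\sigma^2,\psi)$ if and only if
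\begin{enumerate}
\item[(C0)] $K_N\to\infty$;
\item[(C1)] $\nu_N(r>\delta)\to0$ for all $\delta>0$, and $\frac2{d+2}\int_{\{r\le1\}}r^2d\nu_N\to\sigma^2$;
\item[(C2)] $\nu_N(K_Nv>a)\to\int_a^\infty z\,\kappa(dz)$ for all $a>0$ with $\kappa(\{a\})=0$;
\item[(C3)] $K_N\Gamma(\mu_N|_{\{K_Nv\le a\}},1)\to b+\int_0^az^2\kappa(dz)$ for one, or equivalently every, such $a$.
\end{enumerate}
These conditions are also sufficient when $\psi\equiv0$ or $X_0=0$.
\end{theorem}

As in \cite{CDP,CP}, the central problem is to show that the martingale square function, which is quadratic in $w$, can be replaced by a linear functional whose coefficient is an escape probability. We use the perturbed test function method (see, e.g., \cite[Section~4.8]{EK}), with a quadratic corrector built from $g(y)=E_y[e^{-\lambda\tau}]$. The key observation, Lemma~\ref{l:ui}, is that $g$ is a random walk potential of a signed density whose total variation is at most three times its mass. It follows that the nonlinear error is small for \emph{every} configuration of bounded mass, so no second moments of $X^N$ are needed.

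Sections~\ref{s:mart}--\ref{s:dual} contain the preliminary results. Theorem~\ref{t:array} is proved in Section~\ref{s:array}, subject to a proposition established in Section~\ref{s:square}. Theorems~\ref{t:main} and~\ref{t:sharp} are proved in Section~\ref{s:main}, and the derivation of \eqref{e:Ric} is in the Appendix. No result of \cite{CDE} or \cite{CP} is used in the proofs.

\paragraph{Constants.} The value of $C\in(0,\infty)$ can differ between occurrences. We often drop the index $N$. In proving convergence we let $N\to\infty$ along an arbitrary sequence.

\section{Martingale characterization}\label{s:mart}

Inside an integral $\int d\mu\int dx$, a bar denotes the average over $B=B_r(x)$. Note that
\begin{equation}\label{e:jumps}
\|w^+-w\|_1=v(1-\bar w),\qquad\|w^--w\|_1=v\bar w,\qquad\int\bar w\,dx=\|w\|_1.
\end{equation}
The generator of the SLFV process is
\[
\cG F(w)=\int d\mu\int dx\,\big[\bar wF(w^+)+(1-\bar w)F(w^-)-F(w)\big].
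\]
We include a short construction, since we need a large class of test functions.

\begin{proposition}\label{p:Dynkin}
For each $w_0\in\cW$, the dynamics \eqref{e:dyn} define a c\`adl\`ag $\cW$-valued process. If $F:\cW\to\R$ is Lipschitz for the $L^1$ norm, then $F(w_t)-\int_0^t\cG F(w_s)ds$ is a martingale.
\end{proposition}

\begin{proof}
Give each point of $\Pi$ an independent uniform mark $\zeta\in[0,1]$. Put $\Theta(w)=u1_B(1_{\{\zeta<\bar w\}}-w)$ for $w\in\cW$, and $\Theta(w)=\Theta((w\vee0)\wedge1)$ for general $w\in L^1$. Then $\Theta(0)=0$ and
\[
\int\|\Theta(w)-\Theta(w')\|_1\,dx\,d\mu\,d\zeta\le2|\nu|\,\|w-w'\|_1.
\]
Picard iteration in the norm $E\sup_{t\le T}\|w_t\|_1$ gives a unique solution of $w_t=w_0+\int_{(0,t]}\Theta(w_{s-})\,d\Pi$. It has integrable variation on bounded intervals and is the sum of its jumps. The same is therefore true of $F(w_t)$ for Lipschitz $F$, and compensating the jumps gives the martingale. The distance to $\cW$ is Lipschitz and does not increase at any jump, so $w_t\in\cW$.
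\end{proof}

Let $Af(y)=\int(Ef(y+r\bar U)-f(y))\,d\nu$ be the generator of $\eta$. Given $K>0$, write $X(dx)=Kw(x)dx$ and $Z=X(1)$. For bounded Borel $\phi$, the two possible jumps of $X(\phi)$ at an event are
\[
\Delta_+=Kv\,\overline{\phi(1-w)},\qquad\Delta_-=-Kv\,\overline{\phi w}.
\]
Their mean is $Kv(\bar w\bar\phi-\overline{\phi w})$, which integrates to $X(A\phi)$. Hence
\begin{equation}\label{e:linear}
X_t(\phi)-\int_0^tX_s(A\phi)\,ds\quad\text{and}\quad Z_t\quad\text{are martingales}.
\end{equation}
For Borel $E\subset\cT$ and bounded $\phi,\chi\ge0$ define
\begin{align*}
\Psi_E(w)&=\int_Ed\mu\int dx\,\big[\bar w\psi_0(\Delta_+)+(1-\bar w)\psi_0(\Delta_-)\big],\\
Q^\chi_E(w)&=\int_Ed\mu\int dx\,(Kv)^2\,\overline{\chi w}\,(1-\bar w).
\end{align*}
Thus $Q_E:=Q^1_E$ is the contribution of the events in $E$ to the derivative of the square function of $Z$. Regarding $f_\phi$ as a function of $w$, we have
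\begin{equation}\label{e:Gf}
\cG f_\phi=f_\phi\cdot\big(\Psi_\cT-X(A\phi)\big).
\end{equation}

\section{Random walk preliminaries}\label{s:rw}

Start $\eta$ at $0$, and let $Y_t=\eta_{2t}$, with resolvent $R_\lambda=(\lambda-2A)^{-1}$.

\begin{lemma}\label{l:res}
For Borel $f\ge0$ and $\lambda,\delta>0$,
\[
\lambda\|R_\lambda f\|_\infty\le\|f\|_\infty P(|Y_{\be_\lambda}|\le\delta)+\|f\|_1/|B_\delta|.
\]
\end{lemma}

\begin{proof}
Convolution preserves the class of radially nonincreasing densities. So, apart from an atom at $0$, $Y_{\be_\lambda}$ has a radially nonincreasing density, which is at most $1/|B_\delta|$ outside $B_\delta$. Now use $\lambda R_\lambda f(y)=Ef(y+Y_{\be_\lambda})$.
\end{proof}

Let $\varphi$ be the characteristic function of a uniform point of $B_1$. Then $Ee^{i\xi\cdot\eta_t}=e^{-t\Phi(\xi)}$, where for some $c_\mu>0$,
\begin{equation}\label{e:Phi}
\Phi(\xi)=\int(1-\varphi(r\xi)^2)\,d\nu\ge c_\mu(1\wedge|\xi|^2).
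\end{equation}
Since $\bar U$ is bounded and has covariance $\frac2{d+2}I$, the classical limit theorems for infinitely divisible laws give the following facts (see \cite[VIII.9 and XVII]{F}, \cite{BGT}).
\begin{enumerate}
\item[(R1)] Condition (C1) holds if and only if $\eta^N_1\Rightarrow\mathcal N(0,\sigma^2I)$. It implies $A_N\phi\to\frac{\sigma^2}2\Delta\phi$ uniformly, for $\phi\in C_b^3$.
\item[(R2)] For fixed $\mu$, $S$ is slowly varying if and only if $x\nu(r^2>x)=o(S(x))$. Likewise, $V$ is slowly varying if and only if $x\nu(v>x)=o(V(x))$.
\item[(R3)] For fixed $\mu$, $\eta_t/L(t)\Rightarrow\mathcal N(0,I)$ if and only if $S$ is slowly varying, $L(t)\to\infty$ and $L(t)^2\sim tS(L(t)^2)$. If $S$ is slowly varying, such an $L$ exists, is unique up to asymptotic equivalence, and is regularly varying with index $1/2$. In that case $\Phi(\xi)\sim\frac12|\xi|^2S(|\xi|^{-2})$ as $\xi\to0$.
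\end{enumerate}

\section{The two particle dual}\label{s:dual}

Consider two lineages $(\xi^1,\xi^2)$, killed at time $\tau$. When they are at $(y,z)$, the first jumps alone to $dy'$ at rate $j_z(y,y')dy'$, and they coalesce at rate $k(y-z)$, where
\[
j_z(y,y')=\int d\mu\int dx\,\frac u{|B|}1_B(y)1_B(y')\big(1-u1_B(z)\big),\qquad
k(y)=\int u^2|B_r\cap B_r(y)|\,d\mu.
\]
(The factor $1-u1_B(z)$ affects the distribution of a solitary jump as well as its rate. In this respect our rates differ from display (1.5) in the arXiv version of \cite{CP}. All our constants refer to the dual defined by the marking rule.) The killed pair has generator
\begin{align*}
A^{(2)}H(y,z)={}&\int j_z(y,y')\big(H(y',z)-H(y,z)\big)dy'\\
&+\int j_y(z,z')\big(H(y,z')-H(y,z)\big)dz'-k(y-z)H(y,z).
\end{align*}
The difference $\xi^1-\xi^2$ is a killed Markov process with generator
\begin{equation}\label{e:tA}
\tilde Af(y)=2\int j_0(y,y')\big(f(y')-f(y)\big)dy'-k(y)f(y)=2Af(y)+k(y)f(y)-2qf(y).
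\end{equation}
Here $qf(y)=\int q(y,y')f(y')dy'$, where
\[
q(y,y')=\int\frac{u^2}{|B_r|}\,|B_r\cap B_r(y)\cap B_r(y')|\,d\mu,\qquad q1=k.
\]
All these kernels are symmetric and have bounded total rates. So $A^{(2)}$ and $\tilde A$ are symmetric with respect to Lebesgue measure, and generate contraction semigroups on every $L^p$. Note also that
\begin{equation}\label{e:k}
\|k\|_\infty\le|\nu|,\qquad k(y)dy=\int v^2P(r\bar U\in dy)\,d\mu,\qquad\|k\|_1=\int v\,d\nu.
\end{equation}

In the next two lemmas assume $\|k\|_1<\infty$, and put
\[
g(y)=E_y[e^{-\lambda\tau}]=(\lambda-\tilde A)^{-1}k(y),\qquad\Gamma=\Gamma(\mu,\lambda).
\]
Then $0\le g\le1$ and $g\in L^1$.

\begin{lemma}\label{l:var}
(a) $\Gamma=\int k(1-g)=\lambda\|g\|_1=\min_{f\in L^2}\cJ(f)$, where
\[
\cJ(f)=\lambda\int f^2+\iint j_0(y,y')\big(f(y)-f(y')\big)^2dy\,dy'+\int k(1-f)^2.
\]
In particular $\Gamma$ is nondecreasing in $\mu$ and in $\lambda$, and $\Gamma/\lambda$ is nonincreasing in $\lambda$.

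(b) Let $\mu'=\mu+\mu''$ with $\|k''\|_1<\infty$, let $\lambda'\ge\lambda$, and let $g',\Gamma'$ correspond to $(\mu',\lambda')$. Then
\begin{equation}\label{e:comp}
(\lambda'-\lambda)\int g'^2-2\int k''g'\le\Gamma'-\Gamma-\|k''\|_1\le(\lambda'-\lambda+2|\nu''|)\int g^2.
\end{equation}
In particular $\partial\Gamma/\partial\lambda=\int g^2$.
\end{lemma}

\begin{proof}
(a) The first equality follows from \eqref{e:k}, and the second by integrating $(\lambda-\tilde A)g=k$. Since $\cJ(f)=\langle f,(\lambda-\tilde A)f\rangle-2\langle k,f\rangle+\int k$, the minimum is attained at $g$ and equals $\int k(1-g)$.

(b) We have $\cJ'(g')-\cJ(g')\le\Gamma'-\Gamma\le\cJ'(g)-\cJ(g)$, and $j_0,k$ are linear in $\mu$. For $0\le f\le1$ the double integral with kernel $j_0''$ lies between $0$ and $2|\nu''|\int f^2$, and $1-2f\le(1-f)^2\le1$. This gives \eqref{e:comp}. For the derivative, take $\mu''=0$ and note that $\int g^2$ is continuous in $\lambda$.
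\end{proof}

\begin{lemma}\label{l:ui}
We have $g=R_\lambda h$, where $\int h=\Gamma$, $\int h^+\le2\Gamma$, $\int|h|\le3\Gamma$ and $|h|\le2k$. Consequently, for bounded $f\ge0$ and $\delta>0$,
\begin{equation}\label{e:ui}
\int fg\le2\Gamma\|R_\lambda f\|_\infty\le2\|g\|_1\Big(\|f\|_\infty P(|Y_{\be_\lambda}|\le\delta)+\frac{\|f\|_1}{|B_\delta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:tA} and $q1=k$,
\[
h:=(\lambda-2A)g=k+kg-2qg=2q(1-g)-k(1-g).
\]
The functions $q(1-g)$ and $k(1-g)$ both lie between $0$ and $k$. By the symmetry of $q$, both have integral $\Gamma$. Finally, $\int fg=\int hR_\lambda f$, and Lemma~\ref{l:res} applies.
\end{proof}

We now define the corrector. Let $\mu$ be any event measure, let $v$ be bounded on $E\subset\cT$, and let $\chi\ge0$ be bounded. Let $g$ and the dual correspond to $(\mu|_E,\lambda)$, and put
\begin{equation}\label{e:F}
G(y,z)=E_{y,z}\big[e^{-\lambda\tau}\chi(\xi^1_{\tau-})\big],\qquad
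F^\chi_E(w)=K^2\iint G(y,z)\,w(y)(1-w(z))\,dy\,dz.
\end{equation}

\begin{lemma}\label{l:corr}
Let $F=F^\chi_E$ and $\gamma=K\Gamma(\mu|_E,\lambda)$. Then
\begin{gather}
0\le F(w)\le\frac\gamma\lambda\|\chi\|_\infty Z,\qquad|F(w)-F(w')|\le\frac{2\gamma}\lambda\|\chi\|_\infty K\|w-w'\|_1,\label{e:Fbd}\\
|\cG F-\lambda F+Q^\chi_E|\le\frac{2\gamma}\lambda\,\nu(E^c)\|\chi\|_\infty Z.\label{e:GF}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{e:Fbd} follow from $0\le G(y,z)\le\|\chi\|_\infty g(y-z)$ and $K\|g\|_1=\gamma/\lambda$. Let $H(y,z)=w(y)(1-w(z))$ and $u_y=u1_B(y)$. The mean of $H(y,z)$ after an event is
\[
(1-u_y)(1-u_z)H(y,z)+u_y(1-u_z)\bar w(1-w(z))+u_z(1-u_y)w(y)(1-\bar w).
\]
Hence $\cG F=K^2\iint G\,A^{(2)}H$. Split $A^{(2)}=A^{(2)}_E+A^{(2)}_{E^c}$ according to the event type. The kernel $j_z(y,y')$ is at most the jump kernel of $A$, whatever $z$ is. So in $\iint G\,A^{(2)}_{E^c}H$ the positive terms and the negative terms each total at most $2\nu(E^c)\|\chi\|_\infty\|g\|_1\|w\|_1$. This gives the right side of \eqref{e:GF}, and the same bound for $E$ justifies the use of Fubini's theorem. Finally $(\lambda-A^{(2)}_E)G(y,z)=\chi(y)k_E(y-z)$, where $k_E$ is the coalescence rate for $\mu|_E$. By symmetry,
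\[
K^2\iint G\,A^{(2)}_EH=\lambda F-K^2\iint\chi(y)k_E(y-z)H(y,z)\,dy\,dz=\lambda F-Q^\chi_E.\qedhere
\]
\end{proof}

Return to the setting of Theorem~\ref{t:array} and assume (C0) and (C1). Call a sequence of Borel sets $E_N\subset\cT$ \emph{admissible} if $\sup_{E_N}K_Nv$ and $\nu_N(E_N^c)$ are bounded. Write
\[
\gamma_N(E,\lambda)=K_N\Gamma(\mu_N|_E,\lambda).
\]
For admissible sets, $\mu_N|_{E_N}$ still satisfies (C1), because $\int_{E_N^c}(r^2\wedge1)d\nu_N\le\delta^2\nu_N(E^c_N)+\nu_N(r>\delta)$ for all $\delta>0$. The corresponding $Y_{\be_\lambda}$ therefore has a nonatomic weak limit. Apply \eqref{e:ui} with $\delta_N\to0$ chosen so that $K_N|B_{\delta_N}|\to\infty$. For fixed $\lambda$ we obtain $\vep_N\to0$ such that the function $g$ of $(\mu_N|_{E_N},\lambda)$ satisfies
\begin{equation}\label{e:uiN}
\int fg\le\vep_N\|g\|_1\big(\|f\|_\infty+K_N\|f\|_1\big)\qquad\text{for all }f\ge0.
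\end{equation}

\begin{lemma}\label{l:stab}
Assume (C0) and (C1). Let $E_N\subset E_N'$ be admissible, and fix $\lambda,\lambda'>0$. If one of $\gamma_N(E_N,\lambda)$ and $\gamma_N(E'_N,\lambda')$ is bounded, then so is the other, and
\[
\gamma_N(E_N',\lambda')=\gamma_N(E_N,\lambda)+\int_{E'_N\setminus E_N}K_Nv\,d\nu_N+o(1).
\]
\end{lemma}

\begin{proof}
Let $\mu''=\mu_N|_{E_N'\setminus E_N}$. Then $|\nu''|$ and $K\|k''\|_1=\int Kv\,d\nu''$ are bounded. By Lemma~\ref{l:var}(a), boundedness of $\gamma_N$ does not depend on $\lambda$, and it passes from $E_N'$ to $E_N$. It passes from $E_N$ to $E_N'$ by \eqref{e:comp} and $g^2\le g$. We may assume $\lambda'\ge\lambda$, since the case $E_N=E_N'$ then allows $\lambda$ to be changed freely. As $K\|g\|_1$ and $K\|g'\|_1$ are bounded, \eqref{e:uiN} gives $K\int g^2\to0$ and $K\int k''g'\to0$. Now apply \eqref{e:comp}.
\end{proof}

In particular, given (C0)--(C2), condition (C3) does not depend on the choice of $a$.

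\section{Proof of the convergence criterion}\label{s:array}

Sufficiency rests on the following approximate form of \eqref{e:MP}, whose proof is postponed to Section~\ref{s:square}.

\begin{proposition}\label{p:key}
Assume (C0)--(C3) and $\sup_NZ^N_0<\infty$. For each $\phi\in\cC$ and $T>0$ there are martingales $M^N$, in the filtration of $w^N$, such that
\[
E\sup_{t\le T}\Big|f_\phi(X^N_t)-\int_0^t\cG_\infty f_\phi(X^N_s)\,ds-M^N_t\Big|\to0.
\]
\end{proposition}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:array}]
By \eqref{e:linear}, $P(\sup_tZ^N_t>J)\le Z_0^N/J$. Fix a smooth $\omega:\R^d\to[0,1]$ which vanishes on $B_{1/2}$ and equals $1$ off $B_1$, and let $\omega_R=\omega(\cdot/R)$. Optional stopping in \eqref{e:linear} gives
\[
\delta\,P\Big(\sup_{t\le T}X^N_t(\omega_R)>\delta\Big)\le X_0^N(\omega_R)+T\|A_N\omega_R\|_\infty Z^N_0.
\]
By (R1), the right side vanishes as $N\to\infty$ and then $R\to\infty$. These two bounds give compact containment.

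Let $f=f_\phi$ with $\phi\in\cC$, let $\rho_N\le T$ be stopping times, and let $s_N\downarrow0$. Write $f_0$ and $f_1$ for the values of $f(X^N)$ at times $\rho_N$ and $\rho_N+s_N$. Proposition~\ref{p:key} on $[0,T+1]$, applied to $2\phi$ and to $\phi$, shows that
\[
E(f_1-f_0)^2=E[f_1^2-f_0^2]-2E[f_0(f_1-f_0)]\to0.
\]
Since $\sup_tZ_t^N$ is tight, $X^N_{\rho_N+s_N}(\phi)-X^N_{\rho_N}(\phi)\to0$ in probability. By linearity this holds for all $\phi\in C_b^3$. Aldous's criterion \cite{A} shows that each $X^N(\phi)$ is tight, and Jakubowski's criterion \cite{J} then shows that $X^N$ is tight. As $f_\phi$ and $\cG_\infty f_\phi$ are bounded and continuous, Proposition~\ref{p:key} implies that every limit point solves \eqref{e:MP}. Hence it is $\SBM(X_0,\sigma^2,\psi)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t:array}]
Let $X$ be the limit. It has no fixed discontinuities, so $X^N_1\Rightarrow X_1$. Since $EZ^N_1=Z_0^N\to X_0(1)=EX_1(1)$, the variables $Z^N_1$ are uniformly integrable.

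\emph{Step 1: (C0) and (C1).} Suppose $K_N\le C$ along a subsequence. Then for each continuous compactly supported $\phi\ge0$, the infinitely divisible variable $X_1(\phi)$ is bounded, hence constant. This is impossible when $\psi\not\equiv0$ and $X_0\neq0$, so (C0) holds.

By \eqref{e:linear} and uniform integrability, $\hat X^N_0(\xi)e^{-\Phi_N(\xi)}\to\hat X_0(\xi)e^{-\sigma^2|\xi|^2/2}$. So $\Phi_N(\xi)\to\sigma^2|\xi|^2/2$ in a neighbourhood of $0$. It follows that $\eta^N_1$ is tight. Each limit has the moments of $\mathcal N(0,\sigma^2I)$ and hence equals it. Now (R1) gives (C1).

\emph{Step 2: large events.} Let $\rho=\inf\{t:Z_t>a\}$ and $p_N(a)=E[Z_1;\rho\le1]$. Since $P(\rho\le1)\le Z_0/a$, uniform integrability gives $\sup_Np_N(a)\to0$ as $a\to\infty$. By the martingale property,
\[
I:=E\int_0^{\rho\wedge1}Z_s\,ds\in[Z_0-p_N(a),Z_0].
\]
Transitions $w\to w^+$ occur with intensity $\|w\|_1\mu(dr,du)$, and after such a transition $Z\ge Kv$. If $Kv>a$, none can occur before $\rho$. Therefore
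\[
p_N(a)=E[Z_\rho;\rho\le1]\ge\nu_N(Kv>a)\,I,
\]
and so
\begin{equation}\label{e:tail}
\lim_{a\to\infty}\limsup_N\nu_N(K_Nv>a)=0.
\end{equation}

\emph{Step 3: $\gamma_N$ is bounded.} Fix $a$ so that $\nu_N(Kv>a)\le1$ and $I\ge Z_0/2$ for large $N$. The sets $E=\{Kv\le a\}$ are admissible. We have $\psi_0\ge0$, and $\psi_0(\theta)\ge e^{-a}\theta^2/2$ for $\theta\le a$. So \eqref{e:Gf} gives $\cG e^{-Z}\ge\frac12e^{-2a}Q_E$ on $\{Z\le a\}$, whence
\[
E\int_0^{\rho\wedge1}Q_E(w_s)\,ds\le2e^{2a}.
\]
Take $\lambda=6$, $F=F_E^1$ and $\gamma=\gamma_N(E,6)$. Since $g\le1$, we have $6F\ge\gamma Z-6Z^2$. By \eqref{e:GF}, $\cG F\ge(\frac23\gamma-6a)Z-Q_E$ on $\{Z\le a\}$. Hence
\[
\frac\gamma6Z_0\ge EF(w_{\rho\wedge1})\ge\frac\gamma3Z_0-6aZ_0-2e^{2a}.
\]
As $Z^N_0\to X_0(1)>0$, it follows that $\gamma_N(E,1)\le\gamma$ is bounded.

\emph{Step 4: (C2) and (C3).} Let $0<\vep<a$, and let $k''$ correspond to $E''=\{\vep<Kv\le a\}$. By \eqref{e:k} and \eqref{e:uiN}, with $\lambda=1$,
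\[
\gamma_N(E,1)\ge K\int k''(1-g)\ge\nu_N(E'')\big(\vep-\vep_N(1+a)\gamma_N(E,1)\big).
\]
So $\nu_N(K_Nv>\vep)$ is bounded for each $\vep>0$. By Helly's theorem and \eqref{e:tail}, every subsequence has a further subsequence along which (C2) holds for some measure $\kappa'$. We may also assume that $\gamma_N(\{Kv\le a'\},1)\to c'$ for some $a'\le a$ with $\kappa'(\{a'\})=0$. Lemma~\ref{l:stab} gives $c'\ge\int_\vep^{a'}z^2\kappa'(dz)$ for all $\vep>0$. Thus $c'=b'+\int_0^{a'}z^2\kappa'(dz)$ with $b'\ge0$, and $(b',\kappa')$ defines a critical branching mechanism $\psi'$. By sufficiency, $X$ is $\SBM(X_0,\sigma^2,\psi')$. The law of the total mass process determines the mechanism, so $(b',\kappa')=(b,\kappa)$. This proves (C2) and (C3).
\end{proof}

\section{Averaging the square function: Proof of Proposition~\ref{p:key}}\label{s:square}

Assume (C0)--(C3). We first show that, up to a term in the range of $\cG$, the quadratic functional $Q^\chi_E$ is uniformly close to a linear one.

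\begin{lemma}\label{l:avg}
Let $E_N$ be admissible, with $\gamma_N(E_N,1)\to c'<\infty$. Let $\chi\ge0$ be bounded and Lipschitz. Then for every $J>0$,
\[
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\ \sup_{w:\,Z\le J}\big|\cG F^\chi_{E_N}+Q^\chi_{E_N}-c'X(\chi)\big|=0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:stab}, $\gamma=\lambda K\|g\|_1\to c'$ for each fixed $\lambda$. In view of \eqref{e:GF}, it suffices to compare $\gamma X(\chi)$ with
\begin{equation}\label{e:lF}
\lambda F=\lambda K\int X(dy)\int G(y,z)\,dz-\lambda K\int X(dy)\int G(y,z)w(z)\,dz.
\end{equation}
Apply \eqref{e:uiN} to $f=w(y-\cdot)$. This bounds the last term by $\vep_N\gamma\|\chi\|_\infty Z(1+Z)$.

For the first term, fix $y$ and $\delta>0$, and let $\rho=\inf\{t:|\xi^1_t-y|>\delta\}$. By the strong Markov property,
\[
|G(y,z)-\chi(y)g(y-z)|\le\delta\,\mathrm{Lip}(\chi)\,g(y-z)+\|\chi\|_\infty E_{y,z}\big[e^{-\lambda\rho}g(\xi^1_\rho-\xi^2_\rho);\rho<\tau\big].
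\]
Condition on the path of $\xi^1$ and the events which mark it. Their law does not depend on $z$. Given this information, $\xi^2$ jumps with the symmetric kernel $j_{\xi^1_t}$, and it is killed with probability $u1_B(\xi^2)$ at each of those events. The jumps preserve Lebesgue measure and the killing decreases it. Thus, after integration in $z$, the conditional distribution of $\xi^2_\rho$ on $\{\rho<\tau\}$ is dominated by Lebesgue measure. The integral in $z$ of the last expectation is therefore at most $\|g\|_1Ee^{-\lambda\rho}$.

Let $A_{E_N}$ be the generator of $\xi^1$, and let $\omega_\delta$ be as in Section~\ref{s:array}. Dynkin's formula at time $\rho\wedge\be_\lambda$ gives $Ee^{-\lambda\rho}\le\|A_{E_N}\omega_\delta\|_\infty/\lambda\le C_\delta/\lambda$. So the first term in \eqref{e:lF} differs from $\gamma X(\chi)$ by at most
\[
\gamma Z\big(\delta\,\mathrm{Lip}(\chi)+C_\delta\|\chi\|_\infty/\lambda\big).
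\]
Let $N\to\infty$, then $\lambda\to\infty$, and finally $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Fix $J>0$ and put $f=f_\phi$. Take $0<\vep<1<a$, neither an atom of $\kappa$, and split $\cT$ into
\[
E_1=\{Kv\le\vep,\ r\le\vep\},\qquad E_2=\{\vep<Kv\le a,\ r\le\vep\},\qquad E_3=(E_1\cup E_2)^c.
\]
In this proof $o(1)$ denotes a term bounded by a nonrandom quantity which vanishes when we let $N\to\infty$, then $\lambda\to\infty$, and then $\vep\to0$ and $a\to\infty$. Constants may depend on $\phi,T,J$, but not on these four parameters.

The sets $E_1$ and $E_1\cup E_2$ are admissible, and $\nu(E_3)=o(1)$. Put $c_s=b+\int_0^sz^2\kappa(dz)$. By (C1)--(C3) and Lemma~\ref{l:stab}, as $N\to\infty$,
\begin{equation}\label{e:cs}
\gamma_N(E_1,\lambda)\to c_\vep,\qquad\gamma_N(E_1\cup E_2,\lambda)\to c_a,\qquad\int_{E_2}Kv\,d\nu\to c_a-c_\vep.
\end{equation}
Our error terms will involve $Q=Q_{E_1}$ and
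\[
D=\int_{E_2}d\mu\int dx\,(Kv\bar w)^2=Z\int_{E_2}Kv\,d\nu-Q_{E_1\cup E_2}+Q_{E_1}.
\]

\emph{Step 1: time averages.} Let $\rho=T\wedge\inf\{t:Z_t>J\}$. Apply Proposition~\ref{p:Dynkin} at time $\rho$ to $F^1_{E_1}$ and to $F^1_{E_1\cup E_2}$. The boundary terms are $o(1)$ by \eqref{e:Fbd}, \eqref{e:cs} and $EZ_\rho=Z_0$. Lemma~\ref{l:avg} then gives
\[
E\int_0^\rho(Q_{E_1}-c_\vep Z)\,ds=o(1),\qquad E\int_0^\rho(Q_{E_1\cup E_2}-c_aZ)\,ds=o(1).
\]
Together with \eqref{e:cs}, this implies
\begin{equation}\label{e:QD}
E\int_0^\rho Q\,ds\le C+o(1),\qquad E\int_0^\rho D\,ds=o(1).
\end{equation}

\emph{Step 2: the terms $\Psi_{E_i}$.} Assume $Z\le J$. Since $Kv\bar w=uX(B)\le J$, both $\Delta_+$ and $\Delta_-$ lie in $[-J\|\phi\|_\infty,\infty)$. On this interval $\psi_0(\theta)\le C(|\theta|\wedge\theta^2)$ and $|\psi_0(\theta)-\theta^2/2|\le C|\theta|^3$. In particular, by \eqref{e:jumps},
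\[
\Psi_{E_3}\le C\nu(E_3)Z=o(1).
\]
On $E_1$ we have $\phi=\phi(x)+O(\vep)$ on $B$, and $|\Delta_\pm|\le C\vep$. So the integrands defining $\Psi_{E_1}$ and $\frac12Q_{E_1}^{\phi^2}$ are both of the form $\frac12(Kv)^2\bar w(1-\bar w)(\phi(x)^2+O(\vep))$. Hence
\[
\big|\Psi_{E_1}-\tfrac12Q^{\phi^2}_{E_1}\big|\le C\vep Q.
\]
On $E_2$ we have $\psi_0(\Delta_-)\le C(Kv\bar w)^2$, and $|\Delta_+-Kv\phi(y)|\le CKv(\bar w+\vep)$ for $y\in B$. Since $0\le\psi_0'(\theta)\le\theta\wedge1$ for $\theta\ge0$,
\[
\big|\bar w\psi_0(\Delta_+)-\overline{w\psi_0(Kv\phi)}\big|\le C(Kv\bar w)^2+C\vep(Kv\wedge1)Kv\bar w.
\]
Integrating, we find
\[
\Big|\Psi_{E_2}-\int X(dy)\int_{E_2}\frac{\psi_0(Kv\phi(y))}{Kv}\,d\nu\Big|\le CD+C\vep\int_{E_2}(Kv\wedge1)\,d\nu.
\]
By (C1) and (C2), the last integral has a limit in $N$ which is at most $\int(z\wedge z^2)\kappa(dz)$. The inner integral on the left converges to $\int_\vep^a\psi_0(z\phi(y))\kappa(dz)$, uniformly in $y$. Substituting these estimates in \eqref{e:Gf} and using (R1), we obtain
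\begin{equation}\label{e:Gfest}
\Big|\cG f-\cG_\infty f-\tfrac12f\cdot\big(Q^{\phi^2}_{E_1}-bX(\phi^2)\big)\Big|\le CD+o(1)(1+Q)\qquad\text{on }\{Z\le J\}.
\end{equation}

\emph{Step 3: the perturbed test function.} Let $F=F_{E_1}^{\phi^2}$ and $\tilde f=f\cdot(1+F/2)$. By \eqref{e:Fbd} and $f\le e^{-Z\inf\phi}$, the function $\tilde f$ is Lipschitz on $\cW$, and $\sup_\cW|\tilde f-f|=o(1)$. We have
\[
\cG\tilde f=\cG f+\tfrac12f\,\cG F+\tfrac12F\,\cG f+\tfrac12\mathcal R,
\]
where $\mathcal R$ is the integral, against the jump rates, of the product of the jumps of $f$ and $F$. On $\{Z\le J\}$ we estimate the last three terms as follows. Lemma~\ref{l:avg} and \eqref{e:cs} give
\[
\cG F=bX(\phi^2)-Q_{E_1}^{\phi^2}+o(1).
\]
By \eqref{e:Fbd} and \eqref{e:Gfest}, $|F\,\cG f|\le o(1)(1+Q+D)$. A jump of $f$ is at most $C(1\wedge K\|w^\pm-w\|_1)$, so \eqref{e:jumps} and \eqref{e:Fbd} give
\[
|\mathcal R|\le C\,\frac{\gamma_N(E_1,\lambda)}\lambda\big(Q+\nu(E_1^c)Z\big)\le o(1)(1+Q).
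\]
The term $\frac12f\,\cG F$ thus cancels the quadratic term in \eqref{e:Gfest}, and
\[
|\cG\tilde f-\cG_\infty f|\le CD+o(1)(1+Q+D)\qquad\text{on }\{Z\le J\}.
\]

Now take $M_t=\tilde f(w_{t\wedge\rho})-\int_0^{t\wedge\rho}\cG\tilde f(w_s)ds$. By \eqref{e:QD} and $P(\rho<T)\le Z_0/J$, the expectation in Proposition~\ref{p:key} is at most
\[
o(1)+\big(1+T\|\cG_\infty f\|_\infty\big)Z_0/J.
\]
Since $J$ is arbitrary, a diagonal choice of $J,a,\vep,\lambda$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{s:main}

Fix $\mu$, and write $\Gamma_{x,t}=\Gamma(\mu|_{\{v\le x\}},1/t)$. This is nondecreasing in $x$, nonincreasing in $t$, and at most $V(x)$. By \eqref{e:comp}, for $x\le x'\le\infty$ with $V(x')<\infty$,
\begin{equation}\label{e:xx}
0\le\Gamma_{x',t}-\Gamma_{x,t}\le V(x')-V(x)+2t\,\nu(v>x)\,\Gamma_{x,t}.
\end{equation}

The process $w^N_t(x)=w^{(N)}_{Nt}(L_Nx)$ is an SLFV process for which $\nu_N$ is the image of $N\nu$ under $r\mapsto r/L_N$. With $K_N=L_N^d/m_N$, the measure $K_Nw^N_t(x)dx$ is \eqref{e:XN}, so Theorem~\ref{t:array} applies. Under (C0), suitable initial states always exist; for instance, $w^N_0=K_N^{-1}1_{B_1}$ for large $N$.

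By (R1) and (R3), condition (C1) says that $S$ is slowly varying and $L_N\sim L(N)/\sigma$. This is the condition on $S$ and $L_N$ in Theorem~\ref{t:main}, and \emph{we assume it from now on}. Conditions (C2) and (C3) read
\begin{align}
N\nu(v>am_N)&\to\int_a^\infty z\,\kappa(dz),\label{e:C2}\\
\frac N{m_N}\Gamma_{am_N,sN}&\to b+\int_0^az^2\kappa(dz),\label{e:C3}
\end{align}
with $s=1$. Under (C0)--(C3), Lemma~\ref{l:stab} gives \eqref{e:C3} for every $s>0$. Since $\nu\ne0$, \eqref{e:C2} forces $m_N\to\infty$.

For the case $\kappa=0$ it is convenient to index the scales by mass. Call a positive slowly varying function $\ell$ a \emph{gauge} if, with $t(x)=x/\ell(x)$,
\[
t(x)\,\nu(v>x)\to0\qquad\text{and}\qquad L(t(x))^d/x\to\infty.
\]
Call it \emph{exact} if in addition $\Gamma_{x,t(x)}\sim\ell(x)$. The function $L(t(x))^d/x$ is regularly varying with index $d/2-1$. So there is no gauge if $d=1$, and the second condition is automatic if $d\ge3$. If $V(\infty)<\infty$, then $\Gamma_{\infty,t}\downarrow b_e$ as $t\to\infty$, and \eqref{e:xx} shows that
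\begin{equation}\label{e:be}
\Gamma_{x,t(x)}\to b_e\quad\text{for every gauge}.
\end{equation}

\begin{lemma}\label{l:gauge}
Let $\kappa=0$ and $b>0$. Then (C0)--(C3) hold if and only if $m_N\to\infty$ and $N\ell(m_N)/m_N\to b$ for some exact gauge $\ell$.
\end{lemma}

\begin{proof}
Given such a gauge, $N\sim b\,t(m_N)$. The two gauge conditions and regular variation give \eqref{e:C2} and (C0). Exactness says that $\gamma_N(\{K_Nv\le1\},\lambda_N)\to b$, where $\lambda_N=N/t(m_N)\to b$. Monotonicity in $\lambda$ and Lemma~\ref{l:stab} give (C3).

Conversely, assume (C0)--(C3). Fix $s>0$, and let $x\le x'$ be the numbers $m_N$ and $m_{sN}$ in increasing order. By \eqref{e:C3},
\[
\Gamma_{m_N,sN}\sim bm_N/N,\qquad\Gamma_{m_{sN},sN}\sim bm_{sN}/(sN).
\]
By \eqref{e:xx} and \eqref{e:C2}, these differ by at most $\nu(v>x)(x'+2sN\Gamma_{x,sN})=o(x'/N)$. Hence $m_N/N$ is slowly varying. Asymptotic inversion \cite[Theorem~1.5.12]{BGT} gives $t(x)$, regularly varying with index $1$, such that $m_{bt(x)}\sim x$ and $b\,t(m_N)\sim N$. Put $\ell(x)=x/t(x)$. Taking $N=b\,t(x)$ in (C0) and \eqref{e:C2} shows that $\ell$ is a gauge. It is exact because, for large $x$, $\Gamma_{x,t(x)}$ lies between $\Gamma_{m_N/2,N/b}$ and $\Gamma_{2m_N,N/b}$, and both are asymptotic to $bm_N/N\sim\ell(x)$.
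\end{proof}

\begin{proposition}\label{p:gauge}
Let $d\ge2$, and let $S$ be slowly varying.

(a) If $\ell$ is an exact gauge, then $V^*$ is slowly varying and $\ell\sim\ell^*$.

(b) If $V^*$ is slowly varying, then $\ell^*$ is positive and is an exact gauge.
\end{proposition}

The case $d=2$ is proved in the Appendix.

\begin{proof}[Proof for $d\ge3$]
In both parts a gauge exists: in (b), $V$ is one by (R2). Hence $\nu(v>x)\le x^{-1+o(1)}$, and so $\int v^{2/d}d\nu<\infty$. Fix $x_0$ with $V(x_0)>0$. For $x\ge x_0$ and $0\le x_1\le x$, let $g$ and $R_{1/t}$ correspond to $\mu|_{\{v\le x\}}$, and let $k''$ correspond to $\mu|_{\{x_1<v\le x\}}$. Use Fourier inversion, \eqref{e:k}, and \eqref{e:Phi} for $\mu|_{\{v\le x_0\}}$, to get
\begin{align*}
\|R_{1/t}k''\|_\infty&\le C\int_{\{v>x_1\}}v^2\int\varphi(r\xi)^2(1+|\xi|^{-2})\,d\xi\,d\mu\\
&\le C\int_{\{v>x_1\}}v^2(r^{-d}+r^{2-d})\,d\mu\le C\int_{\{v>x_1\}}(1+v^{2/d})\,d\nu.
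\end{align*}
Here we used $\varphi\in L^2\cap L^\infty$, $d\ge3$ and $ur^2\le Cv^{2/d}$. By Lemma~\ref{l:ui},
\[
0\le V(x)-\Gamma_{x,t}=\int kg\le V(x_1)+C\,\Gamma_{x,t}\int_{\{v>x_1\}}(1+v^{2/d})\,d\nu.
\]
If $V(\infty)=\infty$, taking $x_1$ large shows that $\Gamma_{x,t}\sim V(x)$ as $x\to\infty$, uniformly in $t$. If $V(\infty)<\infty$, taking $x_1=0$ shows that the limit $b_e$ in \eqref{e:be} is positive. In either case $\Gamma_{x,t(x)}\sim\ell^*(x)$ for every gauge, and $\ell^*$ is asymptotic to a positive multiple of $V$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\kappa=0$, combine Theorem~\ref{t:array}, Lemma~\ref{l:gauge} and Proposition~\ref{p:gauge}. A suitable $m_N$ is obtained by asymptotic inversion of $bx/\ell^*(x)$.

Suppose $\kappa\ne0$ and (C0)--(C3) hold. By \cite[VIII.8, Lemma~3]{F}, the nonzero finite limit in \eqref{e:C2} is a multiple of $a^{-\beta}$ for some $\beta$, and $\nu(v>x)$ is regularly varying with index $-\beta$. The integrability condition on $\kappa$ gives $0<\beta<1$. By Karamata's theorem $V(x)\sim\frac\beta{1-\beta}x\nu(v>x)$, so
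\begin{equation}\label{e:Kar}
\frac N{m_N}V(am_N)\to\int_0^az^2\kappa(dz).
\end{equation}
Since $\Gamma_{x,t}\le V(x)$, \eqref{e:C3} forces $b=0$. So (b) holds, with the stated normalization.

Conversely, assume (b) and choose $m_N$ as stated. Then \eqref{e:C2} and \eqref{e:Kar} hold. For each $\delta>0$ we have $\nu(v>m_N)>\nu(r>\delta L_N)$ for large $N$, and hence $m_N\le|B_{\delta L_N}|$. This proves (C0). The upper bound in \eqref{e:C3} follows from \eqref{e:Kar}. Lemma~\ref{l:stab} gives the lower bound $\int_\vep^az^2\kappa(dz)$ for every $\vep>0$. So (C3) holds, and Theorem~\ref{t:array} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We apply Theorem~\ref{t:main}. Case (b) is excluded, since there $m_N$ is regularly varying with index $1/\beta>1$. The condition on $L_N$ becomes $S(\infty)=\sigma^2<\infty$. If $d\ge3$, the condition on $m_N$ is $\ell^*(N)\to b$, that is, $V(\infty)<\infty$ and $b=b_e$.

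Let $d=2$ and $S(\infty)=\sigma^2<\infty$. Since $v\le\pi r^2$, $V$ is bounded. So $V^*$ has a limit, which must be $0$ for the integral in \eqref{e:Ric} to converge. Hence $\ell^*=V^*$, and the remaining conditions of Theorem~\ref{t:main} amount to $V^*(x)\log x\to b$. Put $\bar V=V(\infty)-V$. By \eqref{e:Ric},
\[
V^*(x)+\bar V(x)=\int_x^\infty\frac{V^*(y)^2}{4\pi S(y)}\,\frac{dy}y.
\]
If $V^*(x)\log x\to b>0$, this gives $\bar V(x)\log x\to c=b^2/(4\pi\sigma^2)-b$, which is equivalent to \eqref{e:b2}.

For the converse we use a substitution familiar from non-oscillation theory (compare \cite{H}). Suppose $\bar V(x)\log x\to c$, and define $b$ by \eqref{e:b2}. Put $s=\log\log x$, $c(s)=\bar V(x)\log x$ and $p(s)=(V^*(x)+\bar V(x))\log x$. Then $p$ is locally absolutely continuous, and
\[
p'=p-\frac{(p-c(s))^2}{4\pi S(x)},\qquad0\le c(s)<p.
\]
So $p'\ge p-Cp^2$, which gives $\liminf p>0$. Also $\liminf p\ge c$. On $\{y>0:y\ge c\}$, the limiting vector field $y-(y-c)^2/(4\pi\sigma^2)$ is positive for $y<c+b$ and negative for $y>c+b$. Therefore $p\to c+b$, that is, $V^*(x)\log x\to b$.
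\end{proof}

\section{Appendix: Proof of Proposition~\ref{p:gauge} for $d=2$}

Throughout, $d=2$ and $S$ is slowly varying. We show that $\Gamma$ and $V^*$ satisfy nearly the same recursion along a geometric sequence of scales, and that this recursion is stable. Put
\[
\tilde\delta(t)=\frac t{4\pi L(t)^2}\sim\frac1{4\pi S(L(t)^2)},
\]
which is slowly varying. For any gauge, $\tilde\delta(t(x))\ell(x)\to0$.

\begin{lemma}\label{l:Planch}
Let $\ell$ be a gauge, and let $x\to\infty$ with $t/t(x)$ in a compact subset of $(0,\infty)$. Let $g$ and $\Gamma=\Gamma_{x,t}$ correspond to $(\mu|_{\{v\le x\}},1/t)$. Then
\[
\frac1t\int g^2=\tilde\delta(t)\Big(\Gamma^2+o\big(\Gamma(\Gamma+\ell(x))\big)\Big)\qquad\text{and}\qquad\tilde\delta(t)\Gamma\to0.
\]
\end{lemma}

\begin{proof}
Write $L=L(t)$ and $\ell=\ell(x)$, and let $\Phi_x$ be the exponent \eqref{e:Phi} of the truncated measure. By Lemma~\ref{l:ui}, $\hat g=t\hat h/(1+2t\Phi_x)$. We apply Plancherel's theorem.

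By \eqref{e:Phi}, the frequencies $|\xi|>1$ contribute at most $Ct^{-1}\int h^2\le Ct^{-1}\Gamma$ to $t^{-1}\int g^2$. This is $o(\tilde\delta(t)\Gamma\ell)$, because $x\tilde\delta(t)\to\infty$. The other frequencies contribute
\begin{equation}\label{e:low}
\frac{\tilde\delta(t)}\pi\int_{|\zeta|\le L}\frac{|\hat h(\zeta/L)|^2}{(1+2t\Phi_x(\zeta/L))^2}\,d\zeta.
\end{equation}
We have $0\le t(\Phi-\Phi_x)\le t\nu(v>x)\to0$. So (R3) and Potter's bounds \cite[Theorem~1.5.6]{BGT} give
\[
2t\Phi_x(\zeta/L)\to|\zeta|^2,\qquad1+2t\Phi_x(\zeta/L)\ge C^{-1}(1+|\zeta|^{3/2})\quad\text{for }|\zeta|\le L.
\]
Lemma~\ref{l:ui} gives $|\hat h|\le3\Gamma$. Splitting the integral defining $\hat h$ at $|y|=2\vep L$, it also gives
\[
|\hat h(\zeta/L)-\Gamma|\le6\vep|\zeta|\Gamma+4\int_{|y|>2\vep L}k\le6\vep|\zeta|\Gamma+4x\,\nu(r>\vep L).
\]
The last term is $o(x/t)=o(\ell)$. Hence $\hat h(\zeta/L)=\Gamma+o(\Gamma+\ell)$ for fixed $\zeta$. Thus $(|\hat h(\zeta/L)|^2-\Gamma^2)/(\Gamma(\Gamma+\ell))$ is bounded and tends to $0$ pointwise. Since $\int(1+|\zeta|^2)^{-2}d\zeta=\pi$, dominated convergence in \eqref{e:low} proves the first assertion.

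Suppose $\tilde\delta(t)\Gamma$ is bounded away from $0$ along a sequence. Then $\ell=o(\Gamma)$ along it. The probability densities $L^2g(L\,\cdot)/(t\Gamma)$ are uniformly bounded, and their Fourier transforms converge to $(1+|\zeta|^2)^{-1}$. But this is the transform of the unbounded density $\int_0^\infty(4\pi s)^{-1}e^{-s-|y|^2/4s}ds$, a contradiction.
\end{proof}

For large integers $n$ put
\[
x_n=e^n,\qquad\alpha_n=V(x_{n+1})-V(x_n),\qquad\delta_n=\int_{x_n}^{x_{n+1}}\frac{dy}{4\pi yS(y)},\qquad V^*_n=V^*(x_n).
\]
Given a gauge $\ell$, also put $\ell_n=\ell(x_n)$, $t_n=t(x_n)$, $\tilde\delta_n=\tilde\delta(t_n)$ and $\Gamma_n=\Gamma_{x_n,t_n}$. Then $\ell_{n+1}\sim\ell_n$ and $\alpha_n\le x_{n+1}\nu(v>x_n)=o(\ell_n)$. Say that a positive sequence $y_n$ \emph{solves the recursion with coefficients} $d_n>0$ if $d_ny_n\to0$ and
\begin{equation}\label{e:rec}
y_{n+1}-y_n=\alpha_n-d_ny_n^2+o\big((1+y_n/\ell_n)(\alpha_n+d_ny_n\ell_n)\big).
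\end{equation}

\begin{lemma}\label{l:rec}
(a) For any gauge, $\Gamma_n$ solves the recursion with coefficients $\tilde\delta_n$. If $\Gamma_n\sim\ell_n$, then the gauge is exact.

(b) We have $\delta_nV_n^*\to0$ and $V^*_{n+1}-V^*_n=\alpha_n-\delta_nV_n^{*2}+o(\alpha_n+\delta_nV_n^{*2})$. So for any gauge, $V_n^*$ solves the recursion with coefficients $\delta_n$. Moreover, $V^*$ is slowly varying if and only if $\alpha_n=o(V^*_n)$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:var}, $\partial\Gamma_{x,t}/\partial\log t=-t^{-1}\int g^2$. By Lemma~\ref{l:Planch} this is $o(\Gamma_{x,t})$ when $t$ is comparable to $t(x)$. So $\Gamma_{x_n,t}\sim\Gamma_n$ when $t$ is comparable to $t_n$, and monotonicity in $x$ gives the second assertion. Since $\log(t_{n+1}/t_n)\to1$, integration also yields
\[
\Gamma_{x_n,t_{n+1}}=\Gamma_n-\tilde\delta_n\Gamma_n^2+o\big(\tilde\delta_n\Gamma_n(\Gamma_n+\ell_n)\big).
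\]
Next apply \eqref{e:comp} with $\lambda=\lambda'=1/t_{n+1}$ and $\mu''=\mu|_{\{x_n<v\le x_{n+1}\}}$. This gives
\[
-2\int k''g'\le\Gamma_{n+1}-\Gamma_{x_n,t_{n+1}}-\alpha_n\le2\nu(v>x_n)\int g^2=o\big(\tilde\delta_n\Gamma_n(\Gamma_n+\ell_n)\big).
\]
In particular $\Gamma_{n+1}\le C(\Gamma_n+\ell_n)$. For the left side, note that $\|k''\|_1=\alpha_n$, $\|k''\|_\infty\le\alpha_n/x_n$ and $\|g'\|_1=t_{n+1}\Gamma_{n+1}$. Use \eqref{e:ui} with a radius $\delta$ such that $\delta/\sqrt{x_n}\to\infty$ and $\delta/L(t_n)\to0$, which is possible for a gauge. For the truncated walk, $Y_{\be_\lambda}/L(t_{n+1})$ has a nonatomic weak limit, by the proof of Lemma~\ref{l:Planch}. Therefore
\[
\int k''g'=o(t_{n+1}\Gamma_{n+1}\alpha_n/x_n)=o\big(\alpha_n(1+\Gamma_n/\ell_n)\big).
\]
Together these estimates give \eqref{e:rec}.

(b) Equation \eqref{e:Ric} is an ordinary differential equation for $V-V^*$ with locally Lipschitz right side. As long as $V^*$ is positive,
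\begin{equation}\label{e:recip}
d\Big(\frac1{V^*(x)}\Big)=\frac{dx}{4\pi xS(x)}-\frac{dV(x)}{V^*(x)V^*(x-)}.
\end{equation}
So $V^*$ stays positive and is defined for all $x\ge x_0$. On $[x_n,x_{n+1}]$ we have
\begin{equation}\label{e:sand}
\frac{V_n^*}{1+\delta_nV^*_n}\le V^*\le V_n^*+\alpha_n,
\end{equation}
and hence
\begin{equation}\label{e:sand2}
\delta_n\Big(\frac{V_n^*}{1+\delta_nV_n^*}\Big)^2\le V^*_n+\alpha_n-V^*_{n+1}\le\delta_n(V^*_n+\alpha_n)^2.
\end{equation}
By (R2), $\alpha_n\le x_{n+1}\nu(\pi r^2>x_n)=o(S(x_n))$, so $\delta_n\alpha_n\to0$. Since $\delta_n$ is nonincreasing, $p_n=\delta_nV_n^*$ satisfies $p_{n+1}\le p_n-(p_n/(1+p_n))^2+o(1)$. This forces $p_n\to0$. The expansion now follows from \eqref{e:sand2}. The last assertion follows from the expansion and \eqref{e:sand}.
\end{proof}

\begin{lemma}\label{l:ratio}
Fix a gauge. Suppose $y_n$ and $z_n$ solve the recursion with the same coefficients $d_n$, and $z_n\sim\ell_n$. Then either $y_n\sim z_n$, or $V(\infty)<\infty$ and both sequences have finite positive limits.
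\end{lemma}

\begin{proof}
Let $\varrho_n=y_n/z_n$ and $\theta_n=(\alpha_n+d_ny_nz_n)/z_{n+1}$, so that $\theta_n\to0$. From \eqref{e:rec},
\[
\varrho_{n+1}-\varrho_n=\frac{(y_{n+1}-y_n)-\varrho_n(z_{n+1}-z_n)}{z_{n+1}}=\theta_n\big(1-\varrho_n+o(1+\varrho_n)\big).
\]
For large $n$, the sequence $\varrho_n$ increases when it is below $1/2$ and decreases when it is above $2$, and its steps are $o(1+\varrho_n)$. So it is bounded away from $0$ and $\infty$, and $|\varrho_{n+1}-1|\le(1-\theta_n)|\varrho_n-1|+o(\theta_n)$. If $\sum\theta_n=\infty$, it follows that $\varrho_n\to1$. Otherwise $\varrho_n$ converges and $\sum(\alpha_n/z_n+d_nz_n)<\infty$. Then $\log z_n$ converges by \eqref{e:rec}, and so $\sum\alpha_n<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gauge} for $d=2$]
The coefficients $\delta_n$ and $\tilde\delta_n$ evaluate $S$ at different scales. We first show how to pass from one to the other. Given a gauge, let $s_n=L(t_n)^2/x_n$, so that $s_n\to\infty$, and put
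\[
I_n=\int_{x_n}^{s_nx_n}\frac{dy}{4\pi yS(y)}.
\]
By (R3) and Potter's bounds, $\ell_n\sim S(s_nx_n)/s_n\le CS(x_n)s_n^{-1/2}$. Also $I_n\le(\log s_n)/S(x_n)$ and $L(t_{n+1})^2/L(t_n)^2\to e$. Since $S$ is nondecreasing and slowly varying, we conclude that
\begin{equation}\label{e:shift}
\ell_nI_n\to0,\qquad\delta_n\ell_n\to0,\qquad\tilde\delta_n\le C\delta_n,\qquad I_{n+1}-I_n=(1+o(1))\tilde\delta_n-\delta_n.
\end{equation}
For a sequence $z_n\sim\ell_n$, \eqref{e:rec} is equivalent to
\begin{equation}\label{e:rec2}
\frac1{z_{n+1}}-\frac1{z_n}=d_n-\frac{\alpha_n}{\ell_n^2}+o\Big(d_n+\frac{\alpha_n}{\ell_n^2}\Big).
\end{equation}

(a) Let $\ell$ be exact, and define $z_n$ for large $n$ by $1/z_n=1/\Gamma_n-I_n$. By Lemma~\ref{l:rec}(a), \eqref{e:shift} and \eqref{e:rec2}, $z_n\sim\ell_n$ and $z_n$ solves the recursion with coefficients $\delta_n$. Apply Lemma~\ref{l:ratio} with $y_n=V^*_n$. Under either alternative, $V_n^*/\ell_n$ has a finite positive limit. So $\alpha_n=o(V_n^*)$, and $V^*$ is slowly varying. If $\mu$ is not of escape type, the first alternative holds, and $\ell\sim V^*=\ell^*$. If it is of escape type, then $\ell$ has a positive limit, which equals $b_e$ by \eqref{e:be}.

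(b) Let $V^*$ be slowly varying. We check that $\ell=V^*$ is a gauge. By Lemma~\ref{l:rec}(b), $\alpha_n=o(\ell_n)$, and so
\[
x_n\nu(v>x_n)\le\sum_{j\ge0}e^{-j}\alpha_{n+j}=o(\ell_n).
\]
The same lemma gives $\ell(x)=o(S(x))$, so $t(x)/(x/S(x))\to\infty$. Since $L(x/S(x))^2\sim x$ and $L$ is regularly varying with positive index, $L(t(x))^2/x\to\infty$.

Define $z_n$ by $1/z_n=1/V_n^*+I_n$. By \eqref{e:recip},
\[
\frac1{V^*_{n+1}}-\frac1{V^*_n}=\delta_n-(1+o(1))\frac{\alpha_n}{\ell_n^2},
\]
with no error in the term $\delta_n$. So \eqref{e:shift} and \eqref{e:rec2} show that $z_n\sim\ell_n$ and that $z_n$ solves the recursion with coefficients $\tilde\delta_n$. Apply Lemma~\ref{l:ratio} with $y_n=\Gamma_n$. If $\mu$ is not of escape type, then $\Gamma_n\sim\ell_n$, and $\ell^*=V^*$ is exact by Lemma~\ref{l:rec}(a). If it is of escape type, then $\Gamma_n$ has a positive limit under either alternative, so $b_e>0$ by \eqref{e:be}. The constant $\ell^*=b_e$ is then asymptotic to a multiple of $V^*$. It is therefore a gauge, and it is exact by \eqref{e:be}.
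\end{proof}

\end{document}
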